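\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand\N{\mathbb{N}}
\newcommand\Ex{\mathbb{E}}
\renewcommand\Pr{\mathbb{P}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Set-colouring Ramsey numbers above the Tur\'an threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_{r,s}(k)$ be the smallest $n$ such that, whenever every edge of $K_n$ carries $s$ out of $r$ colours, some colour is shared by all edges of a $k$-clique. Arag\~ao, Collares, Marciano, Martins and Morris conjectured that $R_{r,s}(k) \ge 2^{\Omega(\eps^2 rk)}$ whenever $k \ge 3/\eps$, where $\eps = 1 - s/r$. They proved this when both $r-s$ and $\eps k$ exceed a large multiple of $\log r$. We prove their conjecture, in a stronger form that covers every $k$ above the Tur\'an threshold.

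We also show that $R_{r,r-t}(k) = \Theta(r^{t+1})$ when $t$ is fixed and $2r \le k = O(r)$. A quantitative version of this result implies that neither the conjectured lower bound nor the upper bound of Conlon, Fox, He, Mubayi, Suk and Verstra\"ete gives the order of $\log R_{r,s}(k)$ for all $k \ge 3/\eps$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many vertices are needed to force a monochromatic copy of $K_k$ in an $r$-edge-coloured complete graph? Estimating the answer, the Ramsey number $R_r(k)$, is a central problem in combinatorics. This paper concerns the version of the question in which every edge carries several colours.

\begin{defn}
For $r > s \ge 1$, the \emph{set-colouring Ramsey number} $R_{r,s}(k)$ is the smallest $n$ with the following property: for each map $\chi \colon E(K_n) \to \binom{[r]}{s}$, some $i \in [r]$ belongs to $\chi(e)$ for all edges $e$ of some copy of $K_k$. We call such a copy \emph{monochromatic} in colour $i$.
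\end{defn}

Throughout the paper logarithms are natural, and we write
$$t = r - s \qquad \text{and} \qquad \eps = t/r$$
for the number and the proportion of colours that an edge misses.

The case $t = 1$ goes back to Erd\H{o}s, Hajnal and Rado~\cite{EHR}, and to Erd\H{o}s and Szemer\'edi~\cite{ESz}, whose bounds $2^{\Omega(k/r)} \le R_{r,r-1}(k) \le r^{O(k/r)}$ are still the best known for large $k$. Conlon, Fox, He, Mubayi, Suk and Verstra\"ete~\cite{CFHMSV} extended the upper bound to all $s$. For $k \ge 1/\eps$, their result reads
\begin{equation}\label{eq:upper}
R_{r,s}(k) \le \exp\bigg( O\Big( \eps^2 rk \log \frac{r}{\min\{s,t\}} \Big) \bigg).
\end{equation}
Using error-correcting codes, they also gave a lower bound of $\exp( \Omega(\eps^3 rk) )$ for large $k$. Arag\~ao, Collares, Marciano, Martins and Morris~\cite{ACMMM} improved this to
\begin{equation}\label{eq:lower}
R_{r,s}(k) \ge \exp\big( \Omega( \eps^2 rk ) \big),
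\end{equation}
under the two assumptions
\begin{equation}\label{eq:hypotheses}
t \ge C \log r \qquad \text{and} \qquad \eps k \ge C \log r,
\end{equation}
where $C$ is a large constant. When one of these fails, the bounds $\exp(\Omega(\eps k))$ and $(\eps(k-1)/e)^{t/2}$ given in~\cite{ACMMM,CFHMSV} can fall short of~\eqref{eq:lower} by a factor of about $\log r$ in the exponent. It was conjectured in~\cite[Conjecture~5.1]{ACMMM} that~\eqref{eq:lower} holds for all $r > s \ge 1$ and $k \ge 3/\eps$.

Some condition on $k$ is needed. If $\eps < 1/(k-1)$, then Tur\'an's theorem, applied to the most popular colour, bounds $R_{r,s}(k)$ in terms of $k$ and $\eps$ alone. Our main theorem applies whenever this obstruction is absent.

\begin{theorem}\label{thm:main}
There is an absolute constant $c > 0$ such that
$$R_{r,s}(k) \ge \exp\bigg( c\, rk \Big( \eps - \frac{1}{k-1} \Big)^2 \bigg)$$
for all $r > s \ge 1$ and $k \ge 3$ with $\eps \ge 1/(k-1)$.
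\end{theorem}

If $k \ge 3/\eps$ then $1/(k-1) \le \eps/2$, so the conjecture follows.

\begin{corollary}\label{cor:conj}
There is an absolute constant $\delta > 0$ such that
$$R_{r,s}(k) \ge \exp\bigg( \frac{\delta k (r-s)^2}{r} \bigg)$$
for all $r > s \ge 1$ and $k \ge 3/\eps$.
\end{corollary}

Thus, for $s \ge r/2$ and every $k \ge 3/\eps$, we now know $\log R_{r,s}(k)$ up to a factor of $O(\log(1/\eps))$. When $k$ is fixed and $\eps$ is very close to $1/(k-1)$ the behaviour is more delicate; see Conlon, Fox, Pham and Zhao~\cite{CFPZ} and Lin and Niu~\cite{LN}.

One might hope that one of~\eqref{eq:upper} and~\eqref{eq:lower} gives the right exponent whenever $s \ge r/2$ and $k \ge 3/\eps$. Our second theorem shows that neither does.

\begin{theorem}\label{thm:small}
For each $t \in \N$ there exists $C(t) > 0$ such that
$$(k/2)^{t+1} \le R_{r,r-t}(k) \le k^{t+1} \exp\Big( C(t) (k/r)^{2t} \log (k/r) \Big)$$
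for all $r > t$ and $k \ge 2r$.
\end{theorem}

In particular, if $t$ is fixed and $2r \le k = O(r)$, then
$$R_{r,r-t}(k) = \Theta(r^{t+1}),$$
whereas~\eqref{eq:upper} gives $r^{O(t^2k/r)}$. Moreover, if $k/r \to \infty$ and $k/r \le (\log r)^{1/(2t+1)}$, then
$$\log R_{r,r-t}(k) = \big( t + 1 + o(1) \big) \log r.$$
This is much larger than the exponent in~\eqref{eq:lower}, and much smaller than the exponent in~\eqref{eq:upper}. For $t = 1$, the adjacent range $k \le (1+o(1))r$ was studied by Alon, Erd\H{o}s, Gunderson and Molloy~\cite{AEGM}. We have not been able to close the logarithmic gap for large $k$, and we return to it in Section~\ref{sec:remarks}.

\section{The construction}\label{sec:construction}

The main case of Theorem~\ref{thm:main} is that in which $\eps k$ exceeds a large constant. For this case we use a version of the colouring from~\cite{ACMMM}, which is made from random blow-ups of a small graph, one for each colour. This way of building Ramsey colourings descends from the work of Alon and R\"odl~\cite{AR}; see also~\cite{S,W}. The rule for repairing edges with too few colours (Definition~\ref{def:colouring}) is also taken from~\cite{ACMMM}. What is new is the choice of the small graph, and the analysis.

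The edges of our small graph will mark the colours that are \emph{missing}. We write $N[y]$ for the closed neighbourhood of a vertex $y$ in this graph.

\begin{lemma}\label{lem:H}
There is an integer $d_0 \ge 40$ such that, for every integer $d \ge d_0$ and every $0 < p < 1$, some graph $H$ with $m \ge e^{2d}/p$ vertices has the following properties.
\begin{itemize}
\item[$(a)$] Every set $W \subset V(H)$ with $|W| \ge 17d/p$ contains a vertex with at least $d$ neighbours in $W$.
\item[$(b)$] Every set $D \subset V(H)$ with $|D| \le d$ satisfies
$$\frac{1}{m} \sum_{y \in V(H)} e^{|N[y] \cap D|} \le e^{4p|D|}.$$
\end{itemize}
\end{lemma}

We prove the lemma in Section~\ref{sec:proof}. Suppose now that $\eps k \ge 600 d_0$, and set
\begin{equation}\label{eq:parameters}
p = \frac{\eps}{16}, \qquad d = \Big\lfloor \frac{\eps k}{600} \Big\rfloor \qquad \text{and} \qquad n = \big\lfloor e^{td/10} \big\rfloor.
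\end{equation}
With these choices we have
\begin{equation}\label{eq:relations}
d \ge d_0, \qquad \frac{17d}{p} \le \frac{k}{2} \qquad \text{and} \qquad 4pr = \frac{t}{4}.
\end{equation}
Fix a graph $H$ as in Lemma~\ref{lem:H}, and let $\phi_1,\ldots,\phi_r \colon [n] \to V(H)$ be independent uniformly random maps. For each edge $uv$ of $K_n$, set
$$\lambda(uv) = \big\{ i \in [r] : \phi_i(u) = \phi_i(v) \big\} \quad \text{and} \quad \mu(uv) = \big\{ i \in [r] : \phi_i(u) \in N[\phi_i(v)] \big\},$$
so that $\lambda(uv) \subset \mu(uv)$. Call the edge \emph{bad} if $|\mu(uv)| > t$.

\begin{defn}\label{def:colouring}
The set of colours of an edge $e \in E(K_n)$ is
$$\chi(e) = \begin{cases} [r] \setminus \lambda(e) & \text{if $e$ is bad,} \\ [r] \setminus \mu(e) & \text{otherwise.} \end{cases}$$
\end{defn}

It will be easy to arrange that every edge has at least $s$ colours, so the real task is to exclude monochromatic cliques. In~\cite{ACMMM} this is done by showing that every $k$-set spans few bad edges, which requires a union bound over the possible graphs of bad edges. As is pointed out there, that statement should not be expected to hold for small $t$, when bad edges are too common.

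We therefore do not count bad edges at all. If $S$ is monochromatic in colour $i$, then \emph{every} pair in $S$ that $\phi_i$ maps to an edge of $H$ is bad. Once $\phi_i$ is known, these pairs are determined by $S$, so there is no need to sum over their positions. We only have to bound the probability that the other $r-1$ maps make all of them bad. This removes the first assumption in~\eqref{eq:hypotheses}.

To remove the second, we expose the other maps one vertex at a time. By property~$(a)$, we can order $S$ so that half of its vertices must send bad edges to $d$ specified earlier vertices. By property~$(b)$, each of them does so with probability $e^{-\Omega(td)}$, provided that the $d$ earlier vertices rarely share images. We thus need to control coincidences only in sets of size $d$, rather than in sets of size $k$, and this is possible even when $d$ is a constant.

\section{The proof}\label{sec:proof}

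We first construct the graph $H$. A random graph works unless $p$ is very small compared with $1/d$, in which case we take disjoint copies of a denser one.

\begin{proof}[Proof of Lemma~\ref{lem:H}]
Suppose first that $p \ge d^{-2}$. Set $m = \lceil e^{3d} \rceil$, so that $pm \ge e^{2d}$, and let $H \sim G(m,p)$. We show that, with probability tending to $1$ as $d \to \infty$ (uniformly in $p$), the graph $H$ satisfies~$(a)$, and satisfies~$(b)$ with the stronger bound $e^{3p|D|}$.

Set $w = \lceil 16d/p \rceil + 1 \le 17d/p$. For a fixed set $W$ of $w$ vertices, Markov's inequality applied to $\exp(-e(H[W]))$ gives
$$\Pr\big( e(H[W]) \le dw/2 \big) \le e^{dw/2} (1 - p/2)^{\binom{w}{2}} \le e^{-7dw/2}.$$
Since $m^w e^{-7dw/2} \to 0$, with high probability every set of $w$ vertices induces a graph of average degree greater than $d$. This implies~$(a)$.

Next, fix a set $D$ with $1 \le |D| \le d$. The variables $e^{|N[y] \cap D|}$ with $y \notin D$ are independent, take values in $[1,e^d]$, and have mean $(1 + (e-1)p)^{|D|} \le e^{2p|D|}$. By Hoeffding's inequality, their sum exceeds $m e^{2p|D|} + pm/2$ with probability at most
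$$\exp\bigg( - \frac{p^2 m}{2e^{2d}} \bigg) \le \exp\bigg( - \frac{e^d}{2d^4} \bigg).$$
There are at most $m^d \le e^{4d^2}$ choices for $D$, so with high probability this happens for none of them. The vertices $y \in D$ contribute at most $de^d \le pm/2$ to the sum in~$(b)$, and hence
\begin{equation}\label{eq:strong:b}
\frac{1}{m} \sum_{y \in V(H)} e^{|N[y] \cap D|} \le e^{2p|D|} + p \le e^{3p|D|}.
\end{equation}
If $D$ is empty then the left-hand side equals $1$, so the final bound holds in this case too.

Now suppose that $p < d^{-2}$. Set $q = \lceil 1/(pd^2) \rceil$ and $p' = qp$, so that $d^{-2} \le p' \le 2d^{-2}$. Let $H'$ be the graph constructed above for $p'$, and let $H$ consist of $q$ disjoint copies of $H'$. Then $p \cdot v(H) = p' \cdot v(H') \ge e^{2d}$. A set of at least $17d/p$ vertices has at least $17d/p'$ vertices in one of the copies, which gives~$(a)$.

For~$(b)$, let $D_1,\ldots,D_q$ be the intersections of $D$ with the copies, and note that $3p'|D_j| \le 6/d \le 1/2$. Since $e^x \le 1 + 4x/3$ for $0 \le x \le 1/2$, it follows from~\eqref{eq:strong:b} that the average in~$(b)$ is at most
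$$\frac{1}{q} \sum_{j=1}^q e^{3p'|D_j|} \le \frac{1}{q} \sum_{j=1}^q \big( 1 + 4p'|D_j| \big) = 1 + 4p|D| \le e^{4p|D|},$$
as required.
\end{proof}

In the next two lemmas we work with the random colouring of Section~\ref{sec:construction}. To measure how often the vertices of a set $D \subset [n]$ share images, define
$$X(D) = \sum_{j=1}^r \big( |D| - |\phi_j(D)| \big).$$
Let $\mathcal{E}$ be the event that $X(D) \le t|D|/2$ for every $D \subset [n]$ with $|D| \le d$.

\begin{lemma}\label{lem:collisions}
We have $\Pr(\mathcal{E}) \ge 3/4$. Moreover, if $\mathcal{E}$ holds then $|\chi(e)| \ge s$ for every edge $e$.
\end{lemma}

\begin{proof}
Fix a set $D$ of size $a$, where $1 \le a \le d$, and expose the $ra$ values $\phi_j(v)$, for $j \in [r]$ and $v \in D$, one by one. The variable $X(D)$ counts the steps at which $\phi_j(v)$ repeats an earlier value of the same map. Given the past, each step has this property with probability at most $d/m$. Since $r/m \le rp\, e^{-2d} \le t e^{-2d}$, we obtain
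$$\Ex\big[ e^{d X(D)} \big] \le \bigg( 1 + \frac{d e^d}{m} \bigg)^{ra} \le e^{ta}.$$
By Markov's inequality and a union bound, and since $d \ge 40$,
$$\Pr(\mathcal{E}^c) \le \sum_{a = 1}^d n^a e^{ta - tda/2} \le \sum_{a \ge 1} e^{ta(1 - 2d/5)} \le \sum_{a \ge 1} e^{-15a} \le \frac{1}{4}.$$

If $\mathcal{E}$ holds, then $|\lambda(uv)| = X(\{u,v\}) \le t$ for every edge $uv$, so every bad edge has at least $s$ colours. The remaining edges have at least $s$ colours by definition.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:cliques}
The probability that $\mathcal{E}$ holds and $\chi$ contains a monochromatic copy of $K_k$ is at most $1/e$.
\end{lemma}

\begin{proof}
Fix a colour $i \in [r]$ and a set $S \subset [n]$ of size $k$. We will show that
\begin{equation}\label{eq:one:clique}
\Pr\big( \mathcal{E} \text{ holds and $S$ is monochromatic in colour $i$} \big) \le e^{-tdk/8}.
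\end{equation}
Condition on $\phi_i$. An edge $e$ with $i \in \lambda(e)$ never receives colour $i$, so we may assume that $\phi_i$ is injective on $S$.

Set $\ell = \lceil k/2 \rceil$. We choose distinct vertices $v_1,\ldots,v_\ell \in S$, and sets
$$D_a \subset S \setminus \{v_1,\ldots,v_a\} \qquad \text{with} \qquad |D_a| = d,$$
such that $\phi_i(u)\phi_i(v_a) \in E(H)$ for every $a \in [\ell]$ and $u \in D_a$. To find $v_a$ and $D_a$, apply Lemma~\ref{lem:H}$(a)$ to the image under $\phi_i$ of $S \setminus \{v_1,\ldots,v_{a-1}\}$, which has at least $k/2 \ge 17d/p$ elements. These choices depend only on $S$ and $\phi_i$. Define
$$Z_a = \sum_{j \ne i} \big| N[\phi_j(v_a)] \cap \phi_j(D_a) \big|.$$

\begin{claim}
If $\mathcal{E}$ holds and $S$ is monochromatic in colour $i$, then $Z_a \ge td/2$ for every $a \in [\ell]$.
\end{claim}

\begin{proof}[Proof of claim]
Let $u \in D_a$. The colour $i$ belongs to both $\mu(uv_a)$ and $\chi(uv_a)$, so the edge $uv_a$ is bad. Hence $\mu(uv_a)$ contains at least $t$ colours other than $i$. Summing over $u \in D_a$ gives
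$$td \le \sum_{j \ne i} \big| \big\{ u \in D_a : \phi_j(u) \in N[\phi_j(v_a)] \big\} \big|.$$
The $j$th term of this sum exceeds the $j$th term of $Z_a$ by at most $|D_a| - |\phi_j(D_a)|$. Therefore $td \le Z_a + X(D_a) \le Z_a + td/2$, as claimed.
\end{proof}

Now expose the vectors $(\phi_j(v))_{j \ne i}$, first for all $v \in S \setminus \{v_1,\ldots,v_\ell\}$, and then for $v_\ell, v_{\ell-1},\ldots,v_1$ in turn. Just before we reach $v_a$, the sets $\phi_j(D_a)$ and the variables $Z_{a+1},\ldots,Z_\ell$ are known, while the values $\phi_j(v_a)$ with $j \ne i$ are still independent and uniform. By Lemma~\ref{lem:H}$(b)$ and~\eqref{eq:relations}, the conditional expectation of $e^{Z_a}$ is at most
$$e^{4pd(r-1)} \le e^{td/4}.$$
The conditional probability that $Z_a \ge td/2$ is therefore at most $e^{-td/4}$. Multiplying these $\ell \ge k/2$ bounds, and using the claim, we obtain~\eqref{eq:one:clique}.

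Finally, we sum~\eqref{eq:one:clique} over $i$ and $S$. Since $r = t/\eps \le tk$ and $d \ge 40$, the total is at most
$$r n^k e^{-tdk/8} \le r e^{-tdk/40} \le tk\, e^{-tk} \le 1/e,$$
as required.
\end{proof}

It remains to combine the two lemmas, and to deal with bounded values of $\eps k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\eps k \ge 600 d_0$. By Lemmas~\ref{lem:collisions} and~\ref{lem:cliques}, with probability at least $3/4 - 1/e > 0$ the colouring $\chi$ gives every edge at least $s$ colours and has no monochromatic $K_k$. Discarding surplus colours, we deduce that $R_{r,s}(k) \ge n+1$. Since $d \ge \eps k/1000$, it follows that
$$R_{r,s}(k) \ge e^{td/10} \ge \exp\big( 10^{-4} \eps^2 rk \big),$$
which suffices.

If $\eps k < 600 d_0$, then we use a random code, as in~\cite[Section~4]{CFHMSV} and~\cite[Section~4]{ACMMM}. Define $x \in [0,1)$ by $1/(k-1) = (1-x)\eps$. Assign to each of $\lfloor e^{x^2t/4} \rfloor$ vertices an independent uniformly random word in $[k-1]^r$, and give an edge colour $i$ if the words of its endpoints differ in position $i$. Each colour class is $(k-1)$-partite, and hence $K_k$-free.

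The number of colours missing from a given edge is binomial with mean $(1-x)t$. By Chernoff's inequality, it exceeds $t$ with probability at most
$$\big( e^x (1-x) \big)^t \le e^{-x^2t/2}.$$
The expected number of edges with fewer than $s$ colours is thus less than $1$, and so $R_{r,s}(k) \ge e^{x^2t/4}$. Since
$$rk \Big( \eps - \frac{1}{k-1} \Big)^2 = \eps k \cdot x^2 t \le 600 d_0 \cdot x^2 t,$$
the theorem holds with $c = 1/(2400 d_0)$.
\end{proof}

\section{A sharp bound for small $k$}\label{sec:small}

In this section we prove Theorem~\ref{thm:small}. As observed in~\cite{CFHMSV}, colourings whose colour classes are $(k-1)$-partite correspond to codes, and so have at most $(k-1)^{t+1}$ vertices, by the Singleton bound. That bound is proved by repeatedly passing to the largest part of one of the colour classes. We will imitate this argument for $K_k$-free colour classes, using sets in which a colour is \emph{almost} absent.

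To find such sets we use the following theorem of Bansal, Gupta and Guruganesh~\cite[Theorem~1.2]{BGG}.

\begin{theorem}\label{thm:BGG}
There is a constant $c_0 > 0$ such that the following holds for all $j \ge 3$ and $\Delta \ge 2$. If $G$ is a $K_j$-free graph with maximum degree at most $\Delta$, then
$$\alpha(G) \ge c_0 \cdot \frac{v(G)}{\Delta} \bigg( \frac{\log \Delta}{\log j} \bigg)^{1/2}.$$
\end{theorem}

The next lemma says that if the independence number of a graph is within a bounded factor of Tur\'an's bound, then the graph has a large, almost complete subgraph. For the induction, we need this to remain true after a few edges have been deleted.

\begin{lemma}\label{lem:dense}
There is a constant $K > 0$ such that the following holds. Let $L \ge 2$ and $0 < \eta \le 1/L$, and set $\theta = \eta^{KL^2}$. Let $G$ be a graph with $n \ge 1$ vertices, let $B \subset E(G)$, and suppose that
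$$\alpha(G) < k, \qquad e(G) \le \frac{Ln^2}{k} \qquad \text{and} \qquad |B| \le \frac{\theta n^2}{k}.$$
Then there is a set $U \subset V(G)$ with $|U| \ge \theta n/k$ such that all but at most $\eta |U|^2$ of the pairs in $U$ belong to $E(G) \setminus B$.
\end{lemma}

We will show that if there is no such set, then $G - B$ has few large cliques, using the counting method of Kleitman and Winston~\cite{KW}. We then remove these cliques by random sampling, as Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} did for triangles, and apply Theorem~\ref{thm:BGG}.

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let $K$ be large, so that in particular $4L\theta^{1/2} \le 1/16$, and suppose that there is no such set $U$. Then $\theta n/k > 1$, since otherwise a single vertex would do. Set $G' = G - B$ and
$$M = \frac{4Ln}{k}, \qquad \ell = \bigg\lceil \frac{1}{\eta} \log \frac{4L}{\theta} \bigg\rceil \qquad \text{and} \qquad j = 3\ell + 1.$$
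Let $W$ be the set of vertices of degree at most $M$ in $G$, and note that $|W| \ge n/2$.

\begin{claim}
The graph $G'[W]$ contains at most $n M^\ell (\theta n/k)^{2\ell}$ copies of $K_j$.
\end{claim}

\begin{proof}[Proof of claim]
Fix $v \in W$, and let $Q$ be a clique of $G'$ of size $3\ell$ inside $N_{G'}(v)$. Starting with $Y = N_{G'}(v)$, repeat the following step. Let $y$ be a vertex of minimum degree in $G'[Y]$, with ties broken by a fixed order. If $y \notin Q$, then delete $y$ from $Y$. If $y \in Q$, then record $y$ and replace $Y$ by $Y \cap N_{G'}(y)$. Stop once $\ell$ vertices have been recorded.

The unrecorded vertices of $Q$ always remain in $Y$, and the sequence of recorded vertices determines the final set $Y$. While $|Y| \ge \theta n/k$, the set $Y$ spans more than $\eta|Y|^2$ non-edges of $G'$, so recording a vertex multiplies $|Y|$ by at most $1 - \eta$. Since $(1-\eta)^\ell M \le \theta n/k$, the final set has at most $\theta n/k$ elements. There are thus at most $M^\ell$ choices for the recorded sequence, and at most $(\theta n/k)^{2\ell}$ for the rest of $Q$. Summing over $v$ proves the claim.
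\end{proof}

Set $h = \theta^{-1/2}$, and keep each vertex of $W$ independently with probability $hk/n < 1$. The expected number of kept vertices is between $hk/2$ and $hk$. Among the kept vertices, the expected number of
\begin{itemize}
\item copies of $K_j$ in $G'$ is at most $hk (4Lh)^\ell (\theta h)^{2\ell} = hk (4L\theta^{1/2})^\ell \le hk/16$;
\item edges of $B$ is at most $\theta h^2 k = k \le hk/16$;
\item vertices with more than $64Lh$ kept neighbours in $G$ is at most $hk/16$.
\end{itemize}
The last bound follows from Markov's inequality, since a vertex of $W$ has at most $4Lh$ kept neighbours in expectation. Deleting one vertex for each of these objects, we find an induced $K_j$-free subgraph of $G$ with at least $hk/4$ vertices and maximum degree at most $64Lh$. By Theorem~\ref{thm:BGG},
\begin{equation}\label{eq:contradiction}
k > \alpha(G) \ge \frac{c_0 k}{256 L} \bigg( \frac{\log h}{\log j} \bigg)^{1/2}.
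\end{equation}
Now $\log h = (KL^2/2) \log(1/\eta)$. Moreover, since $4L \le 1/\theta$ and $L \le 1/\eta$, we have
$$j \le 4\ell \le \frac{16}{\eta} \log \frac{1}{\theta} \le \frac{16K}{\eta^4},$$
and so $\log j \le (8 + \log_2 K) \log(1/\eta)$, because $\eta \le 1/2$. Hence~\eqref{eq:contradiction} implies that $c_0^2 K < 2^{17}(8 + \log_2 K)$, which is false for large $K$.
\end{proof}

We now apply Lemma~\ref{lem:dense} a total of $t$ times.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The lower bound comes from a Reed--Solomon code. Let $q$ be a power of $2$ with $k/2 \le q \le k-1$, and choose distinct $z_1,\ldots,z_r \in \mathbb{F}_q$, which is possible since $k \ge 2r$. Take as vertices the $q^{t+1}$ polynomials over $\mathbb{F}_q$ of degree at most $t$, and give the edge $fg$ colour $i$ if $f(z_i) \ne g(z_i)$. Each edge misses at most $t$ colours, and each colour class is $q$-partite. Thus $R_{r,r-t}(k) > q^{t+1} \ge (k/2)^{t+1}$.

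For the upper bound, let $\chi \colon E(K_n) \to \binom{[r]}{r-t}$ have no monochromatic $K_k$, and let $G_i$ be the graph of edges that miss colour $i$. Then $\alpha(G_i) < k$ for each $i$, and each edge lies in exactly $t$ of these graphs. Set $L = 2t(t+1)k/r$. Since $r \ge t+1$, we have
\begin{equation}\label{eq:average}
\frac{t}{r-a} \le \frac{L}{2k} \qquad \text{for every } 0 \le a \le t.
\end{equation}
With $K$ as in Lemma~\ref{lem:dense}, define $\eta_t = 1/(2L)$, and $\eta_a = \eta_{a+1}^{KL^2 + 1}$ for $0 \le a < t$.

We will find sets $V(K_n) = U_0 \supset U_1 \supset \cdots \supset U_t$ with $|U_{a+1}| \ge \eta_a |U_a|/k$, and sets $I_a \subset [r]$ with $|I_a| = a$, such that
$$B_a = \Big\{ e \in \tbinom{U_a}{2} : \chi(e) \cap I_a \ne \emptyset \Big\} \qquad \text{satisfies} \qquad |B_a| \le \eta_a |U_a|^2.$$
For $a = 0$ there is nothing to prove. Given $U_a$ and $I_a$, where $a < t$, choose $i \in [r] \setminus I_a$ uniformly at random. By~\eqref{eq:average}, each edge lies in $G_i$ with probability at most $L/(2k)$. By Markov's inequality, the bounds
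$$e\big( G_i[U_a] \big) \le \frac{L|U_a|^2}{k} \qquad \text{and} \qquad |B_a \cap E(G_i)| \le \frac{L\eta_a |U_a|^2}{k}$$
fail with probability at most $1/4$ and $1/2$, respectively, so we may fix $i$ for which both hold. Since $L\eta_a \le \eta_{a+1}^{KL^2}$, we can apply Lemma~\ref{lem:dense} to $G_i[U_a]$, with $B = B_a \cap E(G_i)$ and $\eta = \eta_{a+1}$. Let $U_{a+1}$ be the resulting set, and let $I_{a+1} = I_a \cup \{i\}$. The edges of $G_i[U_a]$ outside $B_a$ miss every colour of $I_{a+1}$, so these sets have the required properties.

An edge inside $U_t$ that is not in $B_t$ misses all $t$ colours of $I_t$, and therefore misses no others. By~\eqref{eq:average}, some $i \notin I_t$ satisfies
$$e\big( G_i[U_t] \big) \le \frac{L}{2k} \cdot |B_t| \le \frac{|U_t|^2}{4k}.$$
Tur\'an's theorem now gives $k > |U_t| / \big( 1 + |U_t|/(2k) \big)$, that is, $|U_t| < 2k$. Hence
$$n < 2k^{t+1} \prod_{a=0}^{t-1} \eta_a^{-1} \le 2k^{t+1} \exp\Big( t (KL^2+1)^t \log (2L) \Big).$$
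Since $L = 2t(t+1)k/r$ and $k/r \ge 2$, this gives the claimed bound.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The main remaining problem is the logarithmic gap between~\eqref{eq:upper} and Corollary~\ref{cor:conj} for large $k$. It is open even in the case $s = r-1$ of Erd\H{o}s and Szemer\'edi. For $s \ge r/2$ we believe that the lower bound is correct, apart from a factor of the kind that appears in Theorem~\ref{thm:small}.

\begin{conj}\label{conj:upper}
There is a constant $C > 0$ such that
$$R_{r,s}(k) \le k^{C(r-s)} \exp\bigg( \frac{Ck(r-s)^2}{r} \bigg)$$
for all $r/2 \le s < r$ and $k \ge 3$.
\end{conj}

Together with Corollary~\ref{cor:conj}, this would give $\log R_{r,s}(k) = \Theta(\eps^2 rk)$ for $s \ge r/2$ and $k \ge (5/\eps)\log(1/\eps)$. Some restriction on $s$ is necessary, since a recent construction of OpenAI shows that $R_r(3)$ grows superexponentially in $r$; see Steiner~\cite{St} for an account and an extension.

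Bansal, Gupta and Guruganesh~\cite{BGG} suggested that the square root in Theorem~\ref{thm:BGG} may be unnecessary. If so, then Lemma~\ref{lem:dense} would hold with $\theta = \eta^{KL}$, and the argument of Section~\ref{sec:small} would give
$$R_{r,r-1}(k) \le k^2 (k/r)^{O(k/r)}$$
for all $k \ge 2r$. This would improve the Erd\H{o}s--Szemer\'edi exponent by an unbounded factor whenever $r \ll k \le r^{1+o(1)}$. Theorem~\ref{thm:small} achieves this for $r \ll k \ll r \log r / \log\log r$.

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} \textbf{29} (1980), 354--360.

\bibitem{AEGM} N.~Alon, P.~Erd\H{o}s, D.~S.~Gunderson and M.~Molloy, A Ramsey-type problem and the Tur\'an numbers, \emph{J. Graph Theory} \textbf{40} (2002), 120--129.

\bibitem{AR} N.~Alon and V.~R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} \textbf{25} (2005), 125--141.

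\bibitem{ACMMM} L.~Arag\~ao, M.~Collares, J.~P.~Marciano, T.~Martins and R.~Morris, A lower bound for set-coloring Ramsey numbers, \emph{Random Structures Algorithms} \textbf{64} (2024), 157--169; arXiv:2212.06802.

\bibitem{BGG} N.~Bansal, A.~Gupta and G.~Guruganesh, On the Lov\'asz theta function for independent sets in sparse graphs, \emph{SIAM J. Comput.} \textbf{47} (2018), 1039--1055; arXiv:1504.04767.

\bibitem{CFHMSV} D.~Conlon, J.~Fox, X.~He, D.~Mubayi, A.~Suk and J.~Verstra\"ete, Set-coloring Ramsey numbers via codes, \emph{Studia Sci. Math. Hungar.} \textbf{61} (2024); arXiv:2206.11371.

\bibitem{CFPZ} D.~Conlon, J.~Fox, H.~T.~Pham and Y.~Zhao, Set-coloring Ramsey numbers and error-correcting codes near the zero-rate threshold, arXiv:2305.14132.

\bibitem{EHR} P.~Erd\H{o}s, A.~Hajnal and R.~Rado, Partition relations for cardinal numbers, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{16} (1965), 93--196.

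\bibitem{ESz} P.~Erd\H{o}s and E.~Szemer\'edi, On a Ramsey type theorem, \emph{Period. Math. Hungar.} \textbf{2} (1972), 295--299.

\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} \textbf{41} (1982), 167--172.

\bibitem{LN} Q.~Lin and L.~Niu, Polynomially superlinear growth of set-coloring Ramsey numbers, arXiv:2609.35079.

\bibitem{S} W.~Sawin, An improved lower bound for multicolor Ramsey numbers and a problem of Erd\H{o}s, \emph{J. Combin. Theory Ser. A} \textbf{188} (2022), 105579.

\bibitem{St} R.~Steiner, Multicolor Ramsey numbers of odd cycles are superexponential, arXiv:2608.02537.

\bibitem{W} Y.~Wigderson, An improved lower bound on multicolor Ramsey numbers, \emph{Proc. Amer. Math. Soc.} \textbf{149} (2021), 2371--2374.

\end{thebibliography}

\end{document}
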